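\documentclass{article}
\usepackage{mathrsfs,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\val}{val}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\mathbf{s}}

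\begin{document}
\title{An elementary reduction of level-zero $\ell$-modular blocks
of $p$-adic $\GL_n$ to simple blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a non-archimedean local field of residue characteristic $p$, and
take coefficients in an algebraically closed field of characteristic
$\ell\neq p$. Guiraud attached to every level-zero block of $\GL_n(F)$ a
progenerator whose Hecke algebra factors as a tensor product over simple
blocks. We give a short proof of this theorem. Apart from standard matrix
decompositions and Morita theory, its only input is the decomposition of the
group algebra of $\GL_d(\Fq)$ by supercuspidal support. The isomorphism of
Hecke algebras is explicit.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field with ring of integers $\OO$ and
residue field $\Fq$ of characteristic $p$. Write $G_d=\GL_d(F)$,
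$\cG_d=\GL_d(\Fq)$ and $G=G_n$. Representations are smooth, with coefficients
in an algebraically closed field $R$ of characteristic $\ell\ne p$. The
level-zero part of the category of $G$-representations is a product of blocks
$\RR_{(\PP,\rho)}$, see \cite{Vig98,SS}. Their description is as follows.
\begin{itemize}
\item $\PP$ is the standard parahoric subgroup with reductive quotient
$\prod_{i=1}^k(\cG_{n_i})^{m_i}$, where $\sum_i n_im_i=n$.
\item $\rho$ is the inflation of
$\bar\rho=\boxtimes_{i=1}^k\,\bar\rho_i^{\,\boxtimes m_i}$, where the
$\bar\rho_i$ are pairwise non-isomorphic irreducible supercuspidal
representations of the groups $\cG_{n_i}$.
\item A representation belongs to $\RR_{(\PP,\rho)}$ if each of its
irreducible subquotients is a subquotient of $\ind_\PP^G\rho$.
\end{itemize}
The block is called \emph{simple} if $k=1$. Over $\mathbb C$, Bushnell and
Kutzko \cite{BK98,BK99} showed that a block is the module category of the
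Hecke algebra of its type, and that this algebra is a tensor product of the
algebras of simple blocks.

In characteristic $\ell$ the representation $\ind_\PP^G\rho$ need not be a
progenerator. Guiraud \cite{Gui} therefore replaced $(\PP,\rho)$ by its
\emph{supercover} $(J,\tilde\rho)$. Put $d_i=n_im_i$,
$K_i=\GL_{d_i}(\OO)$ and
\[
M=\prod_{i=1}^kG_{d_i},\qquad \cM=\prod_{i=1}^k\cG_{d_i}.
\]
Then $J$ is the standard parahoric subgroup with reductive quotient $\cM$
(it is $\PP_{\mathtt{max}}$ in \cite{Gui}). To obtain $\tilde\rho$, one
induces $\bar\rho$ parabolically to $\cM$, sums the projective covers of the
distinct composition factors, and inflates to $J$. The same construction for
the simple type $(\PP_i,\rho_i)$ of $G_{d_i}$ defined by
$\bar\rho_i^{\,\boxtimes m_i}$ gives a pair $(K_i,\tilde\rho_i)$. Write
$\HH(G,J,\tilde\rho)=\End_G(\ind_J^G\tilde\rho)$. We prove the following
result, which comprises Theorems 4.2, 5.7 and 6.1 of \cite{Gui}.

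\begin{mainthm}\leavevmode
\begin{enumerate}
\item[i)] The representation $\ind_J^G\tilde\rho$ is a progenerator of
$\RR_{(\PP,\rho)}$. Hence this block is equivalent to the category of modules
over $\HH(G,J,\tilde\rho)$.
\item[ii)] The algebra $\HH(G,J,\tilde\rho)$ is supported on $JMJ$.
\item[iii)] There is an isomorphism of $R$-algebras
\[
\HH(G,J,\tilde\rho)\;\cong\;\bigotimes_{i=1}^k\HH(G_{d_i},K_i,\tilde\rho_i).
\]
\end{enumerate}
\end{mainthm}

By part i) with $k=1$, the modules over the $i$-th tensor factor form the
simple block $\RR_{(\PP_i,\rho_i)}$. In \cite{Gui}, part iii) is stated with
$\tilde\rho_i^{\,\oplus u_i}$ in place of $\tilde\rho_i$, for some integers
$u_i$. We obtain it with all $u_i=1$.

The proof in \cite{Gui} starts from the block decomposition. It passes from
projective covers to their composition factors, and from these to their
cuspidal supports, which it compares through the Dipper--James
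parametrisation. It then quotes the intertwining of cuspidal types and the
modular theory of covers from \cite{Vig98}. It also uses the Howlett--Lehrer
theorem and an equivalence of finite blocks from \cite{BDK}. Later work gives
more general equivalences by other means. Dat \cite{DatT,DatF} identifies
level-zero blocks with principal blocks. Lanard \cite{Lan} proves, for groups
that split over an unramified extension, that parabolic induction from a
suitable Levi subgroup is an equivalence. Both use Deligne--Lusztig theory and
the results of Meyer and Solleveld \cite{MS} on the building. For the
reduction of positive level to level zero, see \cite{Chi,DF}.

Here we work with a single idempotent $e$ on $J$, the one that selects the
supercuspidal support $\bar\rho$. All projective covers are then treated at
once. The argument has three steps.
\begin{itemize}
\item Section \ref{s:int} shows that $ege=0$ for $g\notin JMJ$. The reason is
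that two different $\bar\rho_i$ cannot account for the same factor of a
finite Levi subgroup.
\item In Section \ref{s:prog} we use that the $\GL_n(\OO)$-conjugates of $e$
are therefore orthogonal. Together with a short induction over lattices, this
gives part i).
\item In Section \ref{s:fact} we let $e\HH(G)e$ act on one parabolically
induced representation. A one-line integral identifies this action and gives
part iii).
\end{itemize}
We use neither the block decomposition of $G$, nor Jacquet modules, nor
covers. Beyond standard matrix decompositions and Morita theory, the only
quoted result is Theorem \ref{t:finite}. It concerns finite groups and is also
an input of \cite{Gui}. Section \ref{s:ex} contains an example.

Several ingredients have known sources. Formula \eqref{e:fusion} corresponds
to \cite[(2.1.5)]{DatT}. Lemma \ref{l:key} is a form, for idempotents, of the
parahoric Mackey formula \cite[\S4.1]{Vig03}, and related computations occur
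in \cite{DatT,Lan}. Lemma \ref{l:level} is known (\cite[II.5]{Vig96},
\cite[Thm.~3.1]{MS}), and our proof is a reduced version of the convexity
argument of \cite{MS}. Summing orthogonal conjugates of an idempotent is the
Fong--Reynolds device from Clifford theory. The map $T$ of Section
\ref{s:fact} is, up to normalisation, the one of \cite[\S7]{BK98} and
\cite[II]{Vig98}. Reading off products from a universal induced module is the
method of \cite{HKP} for the Iwahori--Hecke algebra.

\section{Preliminaries}

Fix a uniformiser $\varpi$, with $\val(\varpi)=1$. Let $K=\GL_n(\OO)$ and let
$K^+$ be the kernel of $K\to\cG_n$. Let $\HH(G)$ be the convolution algebra of
locally constant, compactly supported functions $G\to R$.

For a closed pro-$p$ subgroup $H$, let $e_H$ denote averaging over $H$. In
every representation it projects onto the $H$-fixed vectors. If $H$ is compact
and $H^+$ is an open normal pro-$p$ subgroup of $H$, we regard
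$\beta\in R[H/H^+]$ as the operator ``$e_{H^+}$ followed by $\beta$''. When $H$
is open, this is an element of $\HH(G)$ supported on $H$. Our formulas are
identities between operators on all representations. No information is lost,
since $\HH(G)$ acts faithfully on itself. For an idempotent $e\in\HH(G)$, the
algebra $e\HH(G)e$ is spanned by the elements $ege$ with $g\in G$. The same
conventions apply to $M$.

\subsection{Idempotents of finite general linear groups}

A \emph{support of degree $d$} is a multiset $s=\sigma_1+\dots+\sigma_r$ of
isomorphism classes of irreducible supercuspidal representations of groups
$\cG_{a_1},\dots,\cG_{a_r}$ with $\sum a_j=d$. Write
$\sigma_1\times\dots\times\sigma_r$ for the Harish-Chandra induction of
$\boxtimes_j\sigma_j$ to $\cG_d$.

\begin{thm}[{\cite{Jam}, \cite[\S2.4]{BDK}; see also \cite[\S1]{SS}}]
\label{t:finite}
The set $\Irr_s$ of composition factors of
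$\sigma_1\times\dots\times\sigma_r$ depends only on $s$. The sets $\Irr_s$,
for $s$ of degree $d$, partition the irreducible representations of $\cG_d$,
and each is a union of blocks of $R[\cG_d]$.
\end{thm}

Let $\eps_s\in R[\cG_d]$ be the central idempotent of $\Irr_s$. A support of a
product $\cH$ of finite general linear groups is a family of supports, one for
each factor, and its idempotent is the tensor product of theirs. These
idempotents are central and orthogonal, and their sum is $1$.

Let $\cL\cU$ be a parabolic subgroup of $\cH$ with unipotent radical $\cU$.
A support $t$ of $\cL$ gives a support $t^\cH$ of $\cH$, by adding up the
members of $t$ that lie in the same factor of $\cH$. The left ideal
$R[\cH]\eps_te_\cU$ is the Harish-Chandra induction of $R[\cL]\eps_t$. As
induction is exact and transitive, all its composition factors have support
$t^\cH$. Thus, for every support $s$ of $\cH$,
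\begin{equation}\label{e:fusion}
\eps_s\,\eps_te_\cU=
\begin{cases}\eps_te_\cU&\text{if }s=t^\cH,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Products of parahoric idempotents}

For $x\in\mathbb R^n$ define the parahoric subgroup $G_x$ and its pro-$p$
radical by
\[
G_x=\{g:\val(g_{ab})\ge x_a-x_b\}^\times,\qquad
G_x^+=1+\{g:\val(g_{ab})>x_a-x_b\},
\]
where $g$ runs through all $n\times n$ matrices. Partition $\{1,\dots,n\}$
into \emph{$x$-classes} according to the value of $x_a$ modulo $\mathbb Z$.
Reducing the entries $\varpi^{x_b-x_a}g_{ab}$, for $a,b$ in the same class,
identifies
\[
\cG_x:=G_x/G_x^+=\prod_{C\ x\text{-class}}\GL_C(\Fq).
\]
For a support $s=(s_C)$ of $\cG_x$, let $e_{x,s}\in\HH(G)$ be the idempotent
defined by $\eps_s$. It commutes with $G_x$.

Let $w$ be a monomial matrix with non-zero entries $w_{\pi(a),a}$. Then
\begin{equation}\label{e:conj}
we_{x,s}w^{-1}=e_{y,s'},\quad\text{where }
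y_{\pi(a)}=x_a+\val(w_{\pi(a),a})\text{ and }s'_{\pi(C)}=s_C .
\end{equation}
Indeed $wG_xw^{-1}=G_y$, and the induced map
$\GL_C(\Fq)\to\GL_{\pi(C)}(\Fq)$ is conjugation by a monomial matrix.

\begin{lem}\label{l:key}
Suppose that $e_{x,s}\,e_{y,s'}\ne0$. Then there are supports $t_{C,D}$ of
degree $|C\cap D|$, indexed by the $x$-classes $C$ and the $y$-classes $D$,
such that
\[
s_C=\sum_Dt_{C,D},\qquad s'_D=\sum_Ct_{C,D}.
\]
\end{lem}

\begin{proof}
Put $z=x-y$. Let $L$, $U$, $U^-$ be the groups of those $g\in G$ for which
$(g-1)_{ab}=0$ unless, respectively, $z_a=z_b$, $z_a>z_b$, $z_a<z_b$. The
defining inequalities show that $G_x$ and $G_y$ have the same intersection
$L_0$ with $L$, that $G_x^+$ and $G_y^+$ have the same intersection $L_0^+$
with $L$, and that
\[
U_x:=U\cap G_x\subset G_y^+,\qquad U_y:=U^-\cap G_y\subset G_x^+ .
\]
The group $\cL=L_0/L_0^+$ is $\prod_B\GL_B(\Fq)$, where $B$ runs through the
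non-empty intersections of a set $C\cap D$ with a level set of $z$. It is a
Levi factor of a parabolic subgroup of $\cG_x$ whose radical is the image of
$U_x$. It is also a Levi factor of a parabolic subgroup of $\cG_y$ whose
radical is the image of $U_y$.

The idempotents $\eps_t$, for $t$ a support of $\cL$, add up to $e_{L_0^+}$.
So there is a $t$ with $e_{x,s}\,\eps_t\,e_{y,s'}\neq0$. By the inclusions
above, this operator equals both
\[
(e_{x,s}\,\eps_t\,e_{U_x})\,e_{y,s'}\qquad\text{and}\qquad
e_{x,s}\,(e_{U_y}\,\eps_t\,e_{y,s'}).
\]
The two brackets come from elements of $R[\cG_x]$ and $R[\cG_y]$, and they
are non-zero. Hence \eqref{e:fusion} gives $s=t^{\cG_x}$ and $s'=t^{\cG_y}$.
Take $t_{C,D}=\sum_{B\subset C\cap D}t_B$.
\end{proof}

We have $G_0=K$ for the point $0\in\mathbb R^n$. For a support $s$ of degree
$n$ we abbreviate $e_{0,s}$ to $e_s$.

\begin{cor}\label{c:support}
If a $G$-representation $Z$ is generated by $e_sZ$, then $e_{K^+}=e_s$ on $Z$.
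\end{cor}

\begin{proof}
Since $e_{K^+}=\sum_{s'}e_{s'}$, it suffices to show that $e_{s'}ge_s=0$ for
$s'\ne s$ and $g\in G$. Both idempotents commute with $K$, so by the Cartan
decomposition we may take $g$ diagonal. Then $ge_sg^{-1}=e_{y,s}$ with
$y\in\mathbb Z^n$. There is just one $0$-class and one $y$-class, so Lemma
\ref{l:key} gives $e_{s'}e_{y,s}=0$.
\end{proof}

\subsection{Subquotients in level zero}

\begin{lem}\label{l:level}
If a $G$-representation $Z$ is generated by $Z^{K^+}$, then $V^{K^+}\neq0$ for
every non-zero subquotient $V$ of $Z$.
\end{lem}

\begin{proof}
Replacing $Z$ by a quotient, assume that $V\subset Z$. For a lattice
$\Lambda=g\OO^n$, let $e_\Lambda$ denote averaging over $gK^+g^{-1}$. Then
$Z=\sum_\Lambda e_\Lambda Z$. Let $\Lambda_1,\dots,\Lambda_r$ be all lattices
between $\varpi^\nu\OO^n$ and $\varpi^{-\nu}\OO^n$, numbered so that
$\Lambda_h\supsetneq\Lambda_j$ implies $h<j$. Put
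$Z_j=\sum_{h\le j}e_{\Lambda_h}Z$ and $Z_0=0$. We claim that
\begin{equation}\label{e:descent}
e_{\Lambda_j}e_{\Lambda_i}Z\subset Z_{j-1}\qquad(i<j).
\end{equation}

Choose coordinates in which $\Lambda_j=\OO^n$ and
$\Lambda_i=\bigoplus_a\varpi^{y_a}\OO$. As $\Lambda_i\not\subset\Lambda_j$,
the set $A=\{a:y_a<0\}$ is not empty. Put $z_a=-1$ for $a\in A$ and $z_a=0$
otherwise. The lattice $\bigoplus_a\varpi^{z_a}\OO$ strictly contains
$\Lambda_j$ and lies in $\Lambda_i+\Lambda_j$, so it is $\Lambda_h$ for some
$h<j$. In these coordinates $e_{\Lambda_j},e_{\Lambda_i},e_{\Lambda_h}$
average over $K^+,G_y^+,G_z^+$. Let $U$ be the group of $g\in K$ with
$(g-1)_{ab}=0$ unless $a\in A$ and $b\notin A$. Then $U$ normalises $K^+$ and
lies in $G_y^+$. So $e_{\Lambda_j}e_{\Lambda_i}Z$ is fixed by $K^+U$, and this
group contains $G_z^+$. This proves \eqref{e:descent}.

It follows that $(1-e_{\Lambda_j})Z_j\subset Z_{j-1}$. Hence
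$(1-e_{\Lambda_1})\cdots(1-e_{\Lambda_r})$ kills $Z_r$. If $V^{K^+}=0$, the
same operator is the identity on $V$, so $V\cap Z_r=0$. Every vector of $Z$
lies in $Z_r$ once $\nu$ is large, and therefore $V=0$.
\end{proof}

\section{The supercover and its idempotents}

Let $s_i=m_i\bar\rho_i$, a support of degree $d_i$, and put
\[
\bs=s_1+\dots+s_k,\qquad
\eps=\eps_{s_1}\otimes\dots\otimes\eps_{s_k}\in R[\cM].
\]
Let $\tau$ be the Harish-Chandra induction of $\bar\rho$ to $\cM$, so that
$\ind_\PP^J\rho$ is the inflation of $\tau$. The set $\Psi$ of composition
factors of $\tau$ consists of the $X_1\boxtimes\dots\boxtimes X_k$ with
$X_i\in\Irr_{s_i}$. These are exactly the simple modules of $\eps R[\cM]$.

\begin{defn}[{\cite{Gui}}]
Write $\hat X$ for the projective cover of $X$, and set
\[
\tilde\rho_i=\bigoplus_{X_i\in\Irr_{s_i}}\hat X_i,\qquad
\tilde\rho=\bigoplus_{\boxtimes_i X_i\in\Psi}
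\hat X_1\boxtimes\dots\boxtimes\hat X_k .
\]
We inflate these representations to $K_i$ and $J$. The pair $(J,\tilde\rho)$
is the \emph{supercover} of $(\PP,\rho)$.
\end{defn}

By distributivity, $\tilde\rho=\boxtimes_i\tilde\rho_i$. Each $\hat X_i$
occurs once in $\tilde\rho_i$, so $\tilde\rho_i\cong R[\cG_{d_i}]\alpha_i$ for
an idempotent $\alpha_i\in\eps_{s_i}R[\cG_{d_i}]$. Hence
$\tilde\rho\cong R[\cM]\alpha$ with $\alpha=\bigotimes_i\alpha_i$.

Let $P=MN$ be the upper block triangular subgroup with Levi factor $M$, and
let $N^-$ be opposite to $N$. Put
\[
M_0=M\cap K,\quad M^+=M\cap K^+,\quad N_0=N\cap K,\quad N_1^-=N^-\cap K^+ .
\]
The pro-$p$ radical of $J$ has the Iwahori factorisation $J^+=M^+N_0N_1^-$,
and $J=M_0J^+$. Through $M_0/M^+=\cM$ we regard $\eps$ and $\alpha$ as
elements of $\HH(M)$. Through $J/J^+=\cM$ they define the idempotents
\begin{equation}\label{e:e}
e=\eps\,e_{N_0}\,e_{N_1^-}\qquad\text{and}\qquad\alpha e
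\end{equation}
of $\HH(G)$. Note that $e$ commutes with $J$ and that $e\eps=\eps e=e$.

Frobenius reciprocity gives, for every $G$-representation $V$,
\begin{equation}\label{e:frob}
\Hom_G(\ind_J^G\tilde\rho,V)=\Hom_\cM(\tilde\rho,V^{J^+})=\alpha eV .
\end{equation}
Therefore
\begin{equation}\label{e:corner}
\ind_J^G\tilde\rho\cong\HH(G)\,\alpha e,\qquad
\HH(G,J,\tilde\rho)\cong\bigl(\alpha e\,\HH(G)\,\alpha e\bigr)^{\mathrm{op}} .
\end{equation}
In the same way,
$\HH(G_{d_i},K_i,\tilde\rho_i)\cong(\alpha_i\HH(G_{d_i})\alpha_i)^{\mathrm{op}}$.

\section{Intertwining of the supercover}\label{s:int}

By \eqref{e:corner}, the next statement implies part ii) of the Main Theorem.

\begin{thm}\label{t:int}
If $g\in G$ and $ege\neq0$, then $g\in JMJ$.
\end{thm}

\begin{proof}
Since $J$ contains the standard Iwahori subgroup, every double coset $JgJ$
contains a monomial matrix. As $e$ commutes with $J$, we may assume that $g$
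is monomial, with underlying permutation $\pi$.

Let $C_1,\dots,C_k$ be the index sets of the diagonal blocks of $M$, and put
$x_a=i/k$ for $a\in C_i$. Then $J=G_x$, the $x$-classes are the $C_i$, and
$e=e_{x,(s_1,\dots,s_k)}$. Apply \eqref{e:conj} and Lemma \ref{l:key} to
$e\cdot geg^{-1}\neq0$. We obtain supports $t_{ij}$ of degree
$|C_i\cap\pi(C_j)|$, each contained in both $s_i$ and $s_j$. For $i\ne j$ the
multisets $s_i$ and $s_j$ are disjoint, so $C_i\cap\pi(C_j)$ is empty. Thus
$\pi$ preserves every $C_j$, which means that $g\in M$.
\end{proof}

If $jmj'\in K$ with $j,j'\in J$ and $m\in M$, then $m\in M_0\subset J$. So
$K\cap JMJ=J$, and we obtain
\begin{equation}\label{e:orth}
ege=0\qquad\text{for }g\in K,\ g\notin J .
\end{equation}

\begin{cor}\label{c:sum}
We have $e_\bs\,e=e$ and $e_\bs=\sum_{g\in K/J}geg^{-1}$.
\end{cor}

\begin{proof}
All these elements lie in $R[K/K^+]=R[\cG_n]$, and the first equality is
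\eqref{e:fusion}. By \eqref{e:orth} the idempotents $geg^{-1}$ are pairwise
orthogonal. Their sum $E$ is therefore a central idempotent, with $Ee=e$ and
$e_\bs E=E$. The representation $\ind_J^K\tau$ is generated by vectors fixed
by $e$, so $E$ acts on it as the identity. Its composition factors are all the
members of $\Irr_\bs$. Hence the idempotent $e_\bs-E$ kills every simple
$R[\cG_n]$-module, and so it is zero.
\end{proof}

\section{The progenerator property}\label{s:prog}

We use Morita's theorem in the following form \cite[II.1.3]{Bass}. Let $Y$ be
an object of an abelian category with direct sums. If $\Hom(Y,-)$ is exact,
commutes with direct sums and kills no non-zero object, then it is an
equivalence onto the category of right $\End(Y)$-modules. This applies to
$\RR_{(\PP,\rho)}$, which is closed under subquotients and direct sums.

\begin{thm}\label{t:prog}
The representation $Y=\ind_J^G\tilde\rho$ is a progenerator of
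$\RR_{(\PP,\rho)}$, and $\Hom_G(Y,-)$ is an equivalence from this category
onto the right $\HH(G,J,\tilde\rho)$-modules.
\end{thm}

\begin{proof}
Put $Z=\ind_\PP^G\rho=\ind_J^G\tau$. The composition factors of $\tilde\rho$
lie in $\Psi$. So $Y$ has a finite filtration whose quotients are subquotients
of $Z$, and $Y$ belongs to $\RR_{(\PP,\rho)}$. By \eqref{e:frob} and
\eqref{e:corner}, $Y$ is cyclic and projective, and $\Hom_G(Y,-)$ commutes
with direct sums. Every non-zero representation has an irreducible
subquotient. It therefore remains to show that $\Hom_G(Y,V)\ne0$ for each
irreducible subquotient $V$ of $Z$.

The representation $Z$ is generated by $eZ$, and
$eZ\subset e_\bs Z\subset Z^{K^+}$. Lemma \ref{l:level} gives $e_{K^+}V\ne0$.
Corollary \ref{c:support} then gives $e_\bs V\ne0$, and Corollary \ref{c:sum}
gives $eV\neq0$. As a non-zero module over $\eps R[\cM]$, the space $eV$
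contains some $X\in\Psi$. This $X$ is a quotient of $\tilde\rho$, and
\eqref{e:frob} completes the proof.
\end{proof}

\section{Factorising the Hecke algebra}\label{s:fact}

For $m\in M$ put
\[
c(m)=[N_1^-:N_1^-\cap mN_1^-m^{-1}] .
\]
This is a power of $p$, hence invertible in $R$. Since $M_0$ normalises
$N_1^-$, the function $c$ is $M_0$-bi-invariant and equals $1$ on $M_0$. For
$h\in\eps\HH(M)\eps$, let $ch$ be the pointwise product and put
$T(h)=e\,(ch)\,e$. As $\eps m\eps$ is supported on $M_0mM_0$, this defines a
linear map
\[
T:\eps\HH(M)\eps\longrightarrow e\HH(G)e,\qquad T(\eps m\eps)=c(m)\,eme .
\]

\begin{prop}\label{p:iso}
The map $T$ is an isomorphism of algebras.
\end{prop}

\begin{proof}
By Theorem \ref{t:int}, $T$ is surjective. Consider the $M$-representation
\[
W=\HH(M)\eps=\boxtimes_i\,\HH(G_{d_i})\eps_{s_i}.
\]
Corollary \ref{c:support}, applied to each factor, gives $W^{M^+}=\eps W$. Let
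$N$ act trivially on $W$. Let $I$ be the space of smooth functions $f:G\to W$
with $f(\gamma g)=\gamma f(g)$ for $\gamma\in P$, on which $G$ acts by right
translation. By \eqref{e:e}, every $f\in I$ satisfies
\begin{equation}\label{e:eval}
(ef)(1)=\eps\int_{N_1^-}f(u)\,du ,
\end{equation}
where $N_1^-$ has volume $1$.

\emph{Step 1: evaluation at $1$ is a bijection $eI\to\eps W$.}
Let $f\in eI$ and $g\in K$. The function $gf$ is fixed by $K^+$, so $f(g)$
lies in $W^{M^+}=\eps W$. Applying \eqref{e:eval} to $gf$ gives
\[
f(g)=(egf)(1)=(ege\,f)(1).
\]
By \eqref{e:orth} this vanishes unless $g\in J$. Since $G=PK$, the function
$f$ is supported on $PJ=PN_1^-$. It is right $N_1^-$-invariant, so it is
determined by $f(1)$.

Conversely, let $\xi\in\eps W$. It is fixed by $P\cap J^+=M^+N_0$. So there is
an $f\in I$, supported on $PJ^+$, with $f(\gamma j)=\gamma\xi$ for
$\gamma\in P$ and $j\in J^+$. By \eqref{e:eval}, $(ef)(1)=\xi$.

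\emph{Step 2: under this bijection, $T(h)$ acts as $h$.}
Let $f\in eI$. As $N^-\cap PN_1^-=N_1^-$, the restriction of $f$ to $N^-$
equals $f(1)$ on $N_1^-$ and vanishes elsewhere. Hence, for $m\in M$,
\[
(emf)(1)=\eps\int_{N_1^-}f(um)\,du
=\eps m\int_{N_1^-}f(m^{-1}um)\,du=c(m)^{-1}\,\eps m\,f(1).
\]
By linearity, $(T(h)f)(1)=h\,f(1)$ for all $h\in\eps\HH(M)\eps$.

\emph{Step 3.} Through Step 1, the action on $eI$ is an algebra homomorphism
$\Phi:e\HH(G)e\to\End_R(\eps W)$. By Step 2, $\Phi\circ T$ is the left regular
representation of the unital algebra $\eps W=\eps\HH(M)\eps$, which is
faithful. So $T$ is injective, hence bijective, and $\Phi$ is injective. Since
$\Phi$ and $\Phi\circ T$ are multiplicative, so is $T$.
\end{proof}

\begin{thm}\label{t:fact}
The map $T$ induces an isomorphism of $R$-algebras
\[
\bigotimes_{i=1}^k\HH(G_{d_i},K_i,\tilde\rho_i)\;\cong\;\HH(G,J,\tilde\rho).
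\]
\end{thm}

\begin{proof}
Since $c=1$ on $M_0$, we have $T(\alpha)=\alpha e$. So $T$ restricts to an
isomorphism
\[
\bigotimes_i\alpha_i\HH(G_{d_i})\alpha_i=\alpha\HH(M)\alpha
\;\cong\;\alpha e\,\HH(G)\,\alpha e .
\]
Take opposite algebras and use \eqref{e:corner}.
\end{proof}

Theorems \ref{t:prog}, \ref{t:int} and \ref{t:fact} together prove the Main
Theorem.

\begin{rem}
One may use left modules instead of right modules in Theorem \ref{t:prog}.
Transposition is an anti-automorphism of $R[\cG_{d_i}]$ and of $\HH(G_{d_i})$,
and it fixes each conjugacy class of $\cG_{d_i}$. Brauer characters therefore
show that every simple module $X$ is isomorphic to its transposed dual, so
that $\dim{}^t\alpha_iX=\dim\alpha_iX$. Thus the projective modules
$R[\cG_{d_i}]\,{}^t\alpha_i$ and $R[\cG_{d_i}]\alpha_i$ are isomorphic. It
follows that $\alpha_i\HH(G_{d_i})\alpha_i$ is isomorphic to its opposite. By
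Theorem \ref{t:fact}, the same holds for $\HH(G,J,\tilde\rho)$.
\end{rem}

\section{An example}\label{s:ex}

Let $\bar\rho=\chi_1\boxtimes\dots\boxtimes\chi_n$, with pairwise distinct
characters $\chi_i:\Fq^\times\to R^\times$. Then $k=n$, the group $M$ is the
diagonal torus, and $J=\PP$ is the Iwahori subgroup. Write
$\Fq^\times=S\times S'$, where $S$ is the Sylow $\ell$-subgroup. The
idempotent $\alpha_i=\eps_{s_i}$ is that of the character $\chi_i|_{S'}$.
Since $F^\times/(1+\varpi\OO)\cong\mathbb Z\times S\times S'$, we have
$\alpha_i\HH(F^\times)\alpha_i\cong R[\mathbb Z\times S]$. The Main Theorem
gives
\[
\RR_{(\PP,\rho)}\;\simeq\;R\bigl[(\mathbb Z\times S)^n\bigr]\text{-}\mathbf{Mod}.
\]
For $n=2$ and $F=\mathbb Q_p$ this is the example of \cite[\S7]{Gui}.

\end{document}
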